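# Delegating Jobs to Competing Machines: A Constant-Factor Bulow–Klemperer Theorem for Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider truthful makespan minimization on unrelated machines whose processing times are private and random. The times are independent, and each job has its own unknown distribution, common to all machines. Chawla, Hartline, Malec and Sivan (STOC'13) introduced this model and compared prior-independent mechanisms with the optimal schedule on a constant fraction of the machines. Their approximation factor is constant when the number of jobs is proportional to the number of machines, but no constant was known in general. We give a polynomial-time, dominant-strategy, prior-independent mechanism with a constant factor for every number of jobs and all distributions. With $2m+2d$ machines, where $d\ge2$, its expected makespan is at most $4(1+m/d)^2$ times the expected optimum on $m$ machines. For distributions with monotone hazard rate, we obtain a $100$-approximation with no extra machines. The mechanism resembles multi-agent delegation: the best agent chooses for itself, subject to a standard set by its rivals. We also show that no prior-independent maximal-in-range mechanism achieves a constant factor, and we extend the guarantee to all ordered norms of the loads.

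## 1 Introduction

A scheduler often has to divide work among machines that she does not own. Each machine knows how long each job would take it, and wants to maximize its payment minus its working time. The scheduler wants the last machine to finish early. The two goals conflict, since a fast machine is happy to collect every profitable job, however late it then finishes.

For a concrete example, consider a platform that buys computation from comparable providers. Some jobs tend to be long and others short. The time of a job also varies between providers, depending on the data and software each happens to hold. The platform has no statistics on these times, but it can invite more providers. Can additional competition make up for both the missing statistics and the conflict of interest?

Nisan and Ronen [16] posed this problem in the worst case, where the best deterministic truthful ratio on $N$ machines is now known to be $N$ [7]. Chawla, Hartline, Malec and Sivan [6] proposed a stochastic version with machines that are identical a priori. In the spirit of Bulow and Klemperer [5], they compared a prior-independent mechanism with the optimal schedule on fewer machines. For $n$ jobs, they obtained a factor of $O(n/N)$ against half of the machines. For identically distributed jobs, they obtained $O(\sqrt{\log N})$ against a third of the machines. Giannakopoulos and Kyropoulou [10] then showed that the VCG mechanism has ratio $\Theta(\log N/\log\log N)$. These works leave open whether a constant factor is possible for every number of jobs, even under a monotone hazard rate (MHR) assumption.

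We answer this question with a mechanism that has a parallel in a different setting. In the multi-agent delegation problem of Hajiaghayi, Rezaei and Shin [11], agents propose solutions to a principal who has no prior. Under complete information, the best agent proposes a solution that he likes, but it must be as good for the principal as anything the second-best agent has. Thus the rivals supply the threshold that a prior would otherwise supply, and the loss is governed by neighboring order statistics.

Our mechanism works with *sets* of jobs. The rivals of a machine determine its prices and a family of eligible sets, and the machine takes its favorite eligible set. Our main results are the following.

1. For arbitrary distributions, slightly more than twice as many machines suffice for a constant approximation. With three times as many the factor is $36$, and with four times as many it is $16$.
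2. For MHR distributions, there is a $100$-approximation on the same number of machines. The jobs need not be identically distributed.
3. Prior-independent maximal-in-range mechanisms, which include VCG and the bounded overload mechanism of [6], lose a factor $\Omega(\log N/\log\log N)$ in both settings.

Section 2 summarizes the results and techniques, and Section 3 discusses related work. Section 4 defines the model and the mechanism. Sections 5 and 6 treat arbitrary and light-tailed distributions, and Section 7 treats ordered norms. All proofs are in Appendix A.

## 2 Overview of results

We first fix some notation; Section 4 has the details. There are $n$ jobs and $N$ machines. The time $t_{ij}$ of job $j$ on machine $i$ is drawn independently from a distribution $F_j$ that the mechanism does not know. We write $\mathrm{OPT}_m$ for the expected optimal makespan on $m$ such machines when incentives are ignored.

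### 2.1 Contributions and techniques

**Arbitrary distributions.** Our main result places no condition on $n$ or on the $F_j$.

**Informal Statement of Theorem 5.1.** *For $m\ge1$ and $d\ge2$, there is a truthful prior-independent mechanism on $2m+2d$ machines with expected makespan at most $4(1+m/d)^2\,\mathrm{OPT}_m$.*

The difficulty is that the scheduler must spread out the long jobs, yet she learns which jobs are long only from the reports. Capping the number of jobs per machine is truthful, but it fails when a few long jobs hide among many short ones. Capping a machine's reported working time invites it to underreport.

We instead measure each job by the price that the machine's rivals set for it. At every price level, a machine may take about twice its fair share of the jobs above that level. This constraint bounds the load, and the machine cannot influence it. It also leaves few jobs unassigned. A random-walk argument shows that each machine turns down fewer than one job in expectation, however large $n$ is. So few jobs remain that a cap on their number suffices to schedule them on a second group of machines.

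**Light-tailed distributions.** If the tails are light, losing a constant fraction of the machines changes our lower bounds on the optimum by only a constant factor.

**Informal Statement of Theorem 6.1.** *If every $F_j$ has MHR, there is a truthful prior-independent mechanism on $N$ machines with expected makespan at most $100\,\mathrm{OPT}_N$.*

**Maximal-in-range mechanisms.** Some departure from the usual design is necessary.

**Informal Statement of Theorem 6.2.** *A prior-independent mechanism that minimizes total time over a fixed set of schedules loses a factor $\Omega(\log N/\log\log N)$ against $\mathrm{OPT}_m$ whenever $m=\Theta(N)$, even on MHR distributions.*

Table 1 compares our guarantees with earlier ones.

| Source | Distributions | Benchmark | Factor |
|---|---|---|---|
| [6] | arbitrary | $\mathrm{OPT}_{N/2}$ | $O(n/N)$ |
| [6]† | identical jobs | $\mathrm{OPT}_{N/3}$ | $O(\sqrt{\log N})$ |
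| [6]† | identical jobs, $n\ge N\log N$ | $\mathrm{OPT}_{N/(2\log\log N)}$ | $O(1)$ |
| [10] | arbitrary | $\mathrm{OPT}_N$ | $\Theta(\log N/\log\log N)$ |
| **Theorem 5.1** | **arbitrary** | $\mathrm{OPT}_{\delta N}$, $\delta<1/2$ | $4/(1-2\delta)^2$ |
| [6] | MHR | $\mathrm{OPT}_N$ | $O(n/N)$ |
| [6]† | MHR, identical jobs | $\mathrm{OPT}_N$ | $O(\sqrt{\log N})$ |
| [10] | continuous MHR, identical jobs, $n\ge N\ln N$ | $\mathrm{OPT}_N$ | $4$ |
| **Theorem 6.1** | **MHR** | $\mathrm{OPT}_N$ | $100$ |

*Table 1. Guarantees of truthful mechanisms, ignoring rounding and taking $n\ge N$. Rows marked † use one statistic of the distribution, which [6] note can be estimated from reports.*

**Ordered norms.** The same mechanism controls more than the largest load.

**Informal Statement of Theorem 7.1.** *The mechanism of Theorem 5.1 is an $8(1+m/d)^2$-approximation for all ordered norms of the loads at once.*

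## 3 Related work

The closest work is that of Chawla et al. [6]. Their *sieve and bounded overload* mechanism splits the machines into two groups. The first runs VCG with a reserve price. The second receives the remaining jobs and minimizes total time subject to a cap on the number of jobs per machine. We keep this two-group structure and their second stage. Our analysis of that stage simplifies their "last entry" argument and, like theirs, uses a correlation gap bound [1]. Our first stage and its analysis are new. They replace the single reserve price by constraints at all price levels, computed from the rivals' reports.

Giannakopoulos and Kyropoulou [10] analyze VCG in the same model and give bad instances for the mechanisms of [6]. Theorem 6.2 extends the balls-in-bins obstruction found in these two papers to all maximal-in-range mechanisms. With a known prior, Daskalakis and Weinberg [8] approximate the best Bayesian truthful mechanism, a weaker benchmark than the unconstrained optimum. Mu'alem [15] has recently studied gaps and augmentations in Bayesian scheduling.

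Without distributional assumptions, the outlook is negative. Christodoulou, Koutsoupias and Kovács [7] proved the Nisan–Ronen conjecture for deterministic mechanisms. Linear lower bounds are now also known for universally truthful mechanisms [2] and for mechanisms that are truthful in expectation [3, 14, 17].

Eligible sets are central to the delegation mechanisms of Kleinberg and Kleinberg [13], and Bechtel and Dughmi [4] use combinatorial families of them. Hajiaghayi, Rezaei and Shin [11] showed that competition among agents can replace the prior in delegation. They consider the choice of a single solution without money, and do not study scheduling. We share their theme of competition but use none of their theorems. In auction theory, extra bidders replace the prior in [5, 12], and other bidders' reports serve as samples in [9].

## 4 Problem setup

**Scheduling.** A *schedule* assigns each job $j\in[n]$ to exactly one machine. The *load* of machine $i$ is the sum of the times $t_{ij}\ge0$ of its jobs, and the *makespan* is the largest load. All times are independent, with $t_{ij}\sim F_j$. The distributions may have atoms and unbounded support.

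**Mechanisms.** Each machine reports its times, and a mechanism chooses a schedule and payments. A machine's utility is its payment minus its true load. A mechanism is *truthful* if, for every outcome of its coins, reporting the true times is a dominant strategy. It is *individually rational* if a truthful machine never has negative utility. It is *prior-independent* if it does not depend on the $F_j$. We evaluate mechanisms on truthful reports.

**Benchmarks.** Let $\mathrm{Top}_\ell(x)$ be the sum of the $\ell$ largest entries of a nonnegative vector $x$, padded with zeros if necessary. Let $M_1,\dots,M_n$ be independent, where $M_j$ is the minimum of $m$ draws from $F_j$. Define
$$W_m^\ell=\mathbb E\big[\mathrm{Top}_\ell(M_1,\dots,M_n)\big],\qquad W_m=W_m^1,\qquad V_m=\frac1m\sum_j\mathbb E[M_j].$$
Every job takes at least its smallest time, and the makespan is at least the average load. Hence, as in [6],
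$$\mathrm{OPT}_m\ge\max(W_m,V_m).\tag{1}$$

### 4.1 Further preliminaries

Fix integers $m\ge1$ and $d\ge2$, and let $k=m+d$. Given $N\ge2k$ machines, fix disjoint groups $A$ and $C$ of $k$ machines each. Any other machines stay idle. In the next three definitions, $t_{ij}$ denotes a report.

**Definition 4.1 (Prices and eligible sets).** For $i\in A$ and a job $j$, let $p_{ij}$ and $z_{ij}$ be the smallest and second-smallest reports for $j$ among the machines in $A\setminus\{i\}$. For $\tau\ge0$, let
$$c_i(\tau)=\Big\lceil \frac2k\,\big|\{j\in[n]:z_{ij}>\tau\}\big|\Big\rceil .$$
A set $S\subseteq[n]$ is *eligible for $i$* if
$$\big|\{j\in S:p_{ij}>\tau\}\big|\le c_i(\tau)\qquad\text{for all }\tau\ge0.$$

The sets $\{j:p_{ij}>\tau\}$ form a chain, so the eligible sets are the independent sets of a laminar matroid.

**Definition 4.2 (Delegation stage).** For each job $j$, sort the machines of $A$ by increasing report. Break ties by a uniformly random order, drawn independently for each job. Let $w_j$ be the first machine, and let $J_i=\{j:w_j=i\}$.

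Machine $i\in A$ receives an inclusion-maximal eligible set $S_i\subseteq J_i$ that maximizes $\sum_{j\in S_i}(p_{ij}-t_{ij})$. It is paid $\sum_{j\in S_i}p_{ij}$. The set of *remaining jobs* is $R=[n]\setminus\bigcup_iS_i$.

Since $p_{ij}-t_{ij}\ge0$ on $J_i$, the greedy algorithm finds such a set.

**Definition 4.3 (Clearing stage).** Let $\kappa=\lceil|R|/d\rceil$. Assign $R$ to $C$ so as to minimize total reported time, with at most $\kappa$ jobs per machine. Let $\Phi_{-i}$ be the minimum total when machine $i$ may not be used. Machine $i\in C$ is paid $\Phi_{-i}$ minus the total reported time of the other machines of $C$.

Both assignment problems are feasible, because $(k-1)\kappa\ge d\kappa\ge|R|$. We call the two stages together the *delegation mechanism with parameters $(m,d)$*.

**Remark 4.4.** The mechanism uses randomness only to break ties. If the $F_j$ are atomless, ties have probability zero, and a fixed tie-breaking order gives a deterministic mechanism with the same guarantees.

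**Theorem 4.5.** *The delegation mechanism is prior-independent, truthful and individually rational, and it runs in polynomial time.*

The proof is in Appendix A.1. A machine in $A$ cannot affect its own prices or eligible sets, and a machine in $C$ cannot affect $R$.

## 5 Arbitrary distributions

We begin with the main result.

**Theorem 5.1.** *Let $m\ge1$, $d\ge2$ and $k=m+d$. For all $n$ and all $F_1,\dots,F_n$, the delegation mechanism with parameters $(m,d)$ satisfies*
$$\mathbb E[\mathrm{makespan}]\le\Big(\frac{2k}{d}+2\Big)W_m+\frac{2m(k-1)}{d(d-1)}V_m\le4\Big(1+\frac md\Big)^2\mathrm{OPT}_m.$$

In particular, for any $\varepsilon>0$, taking $d=\max(2,\lceil\varepsilon m\rceil)$ gives a factor of $4(1+1/\varepsilon)^2$. The proof, in Appendix A.6, combines the four lemmas below. We state two of them for general $\ell$ for use in Section 7. The makespan needs only $\ell=1$.

### 5.1 The delegation stage

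Let $s_j$ and $y_j$ be the second-smallest and third-smallest times of job $j$ in $A$, counted with multiplicity. Removing one machine shifts each order statistic by at most one position. Therefore
$$p_{ij}=s_j\ \text{ for } j\in J_i,\qquad s_j\le z_{ij}\le y_j\ \text{ for all } j.\tag{2}$$

Eligibility bounds the load, whichever set the machine prefers.

**Lemma 5.2.** *The load of machine $i\in A$ is at most $\max_{j\in S_i}s_j+\frac2k\sum_{j\in[n]}y_j$, where an empty maximum is $0$.*

This bound involves the second- and third-best machines. The $d$ extra machines let us compare them with the best of $m$ machines.

**Lemma 5.3.** *For every $\ell\ge1$,*
$$\mathbb E[\mathrm{Top}_\ell(s_1,\dots,s_n)]\le\frac kd\,W_m^\ell,\qquad\sum_j\mathbb E[y_j]\le\frac{k(k-1)}{d(d-1)}\,mV_m.$$

The next lemma is the heart of the argument. Its bound does not depend on the number of jobs.

**Lemma 5.4.** $\mathbb E|R|\le k/(e-1)$.

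To see why, scan the jobs in decreasing order of $s_j$. A given machine is best for each job with probability $1/k$, while its allowance grows by $2/k$ per job. The number of jobs it turns down is thus at most the maximum of a random walk with negative drift. The proofs of these three lemmas are in Appendices A.2–A.4.

**Remark 5.5.** It matters that $c_i$ counts the values $z_{ij}$ rather than the prices $p_{ij}$. The price of a job in $J_i$ is its second-smallest time, whereas the price of any other job is its smallest time. Counting prices would make the machine's own jobs look unusually long and would give it too small an allowance.

### 5.2 The clearing stage

The remaining jobs are selected by the machines of $A$ in their own interest. The following bound holds for any such selection.

**Lemma 5.6.** *Condition on the times and tie-breaking orders of group $A$. For every $\ell\ge1$, the expected sum of the $\ell$ largest loads in $C$ is at most $\frac{e}{e-1}\,\kappa\,W_m^\ell$.*

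The proof is in Appendix A.5. If one job is withheld and the others are scheduled optimally, at least $m$ machines still have room. These machines are determined without looking at the withheld job. We show that the job runs at least as fast as it would on the best of them.

**Remark 5.7.** The mechanism does not depend on the prior, so the bound $4(1+m/d)^2\,\mathrm{OPT}_m$ survives averaging over random $F_1,\dots,F_n$. For example, jobs may have hidden, arbitrarily correlated sizes, provided that the times are independent and identical across machines conditional on those sizes.

## 6 Light-tailed distributions

We now compare the mechanism with the optimum on all $N$ machines. Call the distribution of $T\ge0$ *$K$-doubling* if
$$\Pr[T>Kt]\le\Pr[T>t]^2\qquad\text{for all }t\ge0.$$
For an MHR distribution, the function $-\log\Pr[T>t]$ is convex and vanishes at $0$. Such a distribution is therefore $2$-doubling. The class also contains heavier tails: a Weibull distribution of any shape $a>0$ is $2^{1/a}$-doubling.

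**Theorem 6.1.** *For every $N$ there is a truthful, individually rational, polynomial-time, prior-independent mechanism with the following property. If every $F_j$ is $K$-doubling, its expected makespan is at most $\max(100,25K^2)\,\mathrm{OPT}_N$. In particular, it is a $100$-approximation for MHR distributions.*

The mechanism does not need to know $K$. The proof is in Appendix A.7.

Could a simpler mechanism do as well? Call a mechanism *maximal-in-range* if it minimizes total reported time over a set of schedules fixed before the reports arrive. We allow this set to be random, and we allow a fixed additive penalty for each schedule.

**Theorem 6.2.** *Let $h$ be the largest integer with $h^h\le N$, let $n=2Nh$, and let $1\le m\le N$. For every prior-independent maximal-in-range mechanism on $N$ machines and $n$ jobs, there are MHR distributions on which*
$$\mathbb E[\mathrm{makespan}]\ge\frac{(1-1/e)\,h}{2N/m+2}\,\mathrm{OPT}_m.$$

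Here $h=\Theta(\log N/\log\log N)$. Such a mechanism does not react when a job becomes longer on all machines by the same amount, so it cannot tell long jobs from short ones. The proof is in Appendix A.8.

## 7 Ordered norms

A scheduler may care about several of the largest loads. An *ordered norm* is a function $f=\sum_\ell\alpha_\ell\,\mathrm{Top}_\ell$ with all $\alpha_\ell\ge0$. Examples are the makespan and the total work. Let $\mathrm{OPT}^f_m$ be the expected minimum of $f$ over the load vectors of schedules on $m$ machines.

**Theorem 7.1.** *Let $\Lambda$ be the load vector of the delegation mechanism with parameters $(m,d)$. For all distributions and every ordered norm $f$,*
$$\mathbb E[f(\Lambda)]\le8\,(1+m/d)^2\,\mathrm{OPT}^f_m.$$

The mechanism does not depend on $f$, so one schedule serves all these objectives. The proof is in Appendix A.9.

## 8 Conclusion

We showed that a constant factor more machines suffices for a truthful, prior-independent constant approximation to the optimal makespan. Under MHR, no extra machines are needed. The main step is to let each machine choose its own jobs within limits set by its rivals.

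For arbitrary distributions, our guarantee needs slightly more than twice as many machines as the benchmark. We do not know whether $(1+\varepsilon)m$ machines suffice, and we have not optimized the constants. It would also be interesting to treat machines that differ a priori, or whose times are correlated across jobs.

## References

[1] S. Agrawal, Y. Ding, A. Saberi, and Y. Ye. Correlation robust stochastic optimization. SODA 2010.

[2] G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, and C. Schecker. Universally truthful mechanisms for scheduling. arXiv:2609.12621, 2026.

[3] G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, and C. Schecker. Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642, 2026.

[4] C. Bechtel and S. Dughmi. Delegated stochastic probing. ITCS 2021.

[5] J. Bulow and P. Klemperer. Auctions versus negotiations. *American Economic Review*, 1996.

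[6] S. Chawla, J. D. Hartline, D. Malec, and B. Sivan. Prior-independent mechanisms for scheduling. STOC 2013. arXiv:1305.0597.

[7] G. Christodoulou, E. Koutsoupias, and A. Kovács. A proof of the Nisan–Ronen conjecture. STOC 2023.

[8] C. Daskalakis and S. M. Weinberg. Bayesian truthful mechanisms for job scheduling from bi-criterion approximation algorithms. SODA 2015.

[9] P. Dhangwatnotai, T. Roughgarden, and Q. Yan. Revenue maximization with a single sample. *Games and Economic Behavior*, 2015.

[10] Y. Giannakopoulos and M. Kyropoulou. The VCG mechanism for Bayesian scheduling. WINE 2015. arXiv:1509.07455.

[11] M. Hajiaghayi, K. Rezaei, and S. Shin. Delegating to multiple agents. EC 2023. arXiv:2305.03203.

[12] J. D. Hartline and T. Roughgarden. Simple versus optimal mechanisms. EC 2009.

[13] J. Kleinberg and R. Kleinberg. Delegated search approximates efficient search. EC 2018.

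[14] Y. Li. Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134, 2026.

[15] A. Mu'alem. Gaps and augmentations in Bayesian scheduling. arXiv:2609.33474, 2026.

[16] N. Nisan and A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior*, 2001.

[17] W. Wang, C. Xu, and Y. Zhang. Tight analysis of randomized truthful scheduling: An $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.

## A Proofs

### A.1 Proof of Theorem 4.5

Fix the tie-breaking orders, a machine $i$, and the reports of all other machines. Let $t_{ij}$ be the true times of $i$.

**Machines in $A$.** The prices $p_{ij}$ and the family of eligible sets do not depend on the report of $i$. Whatever it reports, $i$ receives some eligible set $S$ and no job in the clearing stage. Its utility is then $\sum_{j\in S}(p_{ij}-t_{ij})$.

Under the truthful report, $p_{ij}-t_{ij}\ge0$ for $j\in J_i$, and $p_{ij}-t_{ij}\le0$ for $j\notin J_i$. Subsets of eligible sets are eligible, so replacing $S$ by $S\cap J_i$ preserves eligibility and does not lower utility. Hence the truthful outcome $S_i$ maximizes utility over all eligible sets. This utility is nonnegative because the empty set is eligible.

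**Machines in $C$.** Neither $R$ nor $\kappa$ depends on the report of $i$, so the set of feasible assignments is fixed. The utility of $i$ is $\Phi_{-i}$ minus the total time of the chosen assignment, computed with the true times of $i$ and the reports of the others. The truthful report minimizes this total. The minimum is at most $\Phi_{-i}$, so the utility is nonnegative.

**Running time.** Eligibility needs to be checked only at $\tau=0$ and at the values $p_{ij}$ and $z_{ij}$. Thus each greedy computation takes polynomial time. The clearing stage solves $k+1$ minimum-cost flow problems. No step refers to the $F_j$. ∎

### A.2 Proof of Lemma 5.2

Let $\bar s=\max_{j\in S_i}s_j$. For $j\in S_i$ we have $t_{ij}\le p_{ij}=s_j\le\bar s$. By eligibility and (2),
$$\begin{aligned}
\sum_{j\in S_i}t_{ij}\le\sum_{j\in S_i}p_{ij}&=\int_0^{\bar s}\big|\{j\in S_i:p_{ij}>\tau\}\big|\,d\tau\\
&\le\int_0^{\bar s}\Big(1+\frac2k\big|\{j\in[n]:y_j>\tau\}\big|\Big)d\tau\le\bar s+\frac2k\sum_jy_j.
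\end{aligned}$$
∎

### A.3 Proof of Lemma 5.3

For each job $j$, choose a uniformly random $m$-element subset $Q_j\subseteq A$, independently of everything else. Set $M_j=\min_{i\in Q_j}t_{ij}$. These variables have the joint distribution used to define $W_m^\ell$ and $V_m$.

Condition on all times and tie-breaking orders. With probability $d/k$, the set $Q_j$ misses the first machine in the sorted list for $j$, and then $M_j\ge s_j$. With probability $d(d-1)/(k(k-1))$, it misses the first two machines, and then $M_j\ge y_j$. The conditional expectation of $M_j$ is therefore at least each of
$$\frac dk\,s_j\qquad\text{and}\qquad\frac{d(d-1)}{k(k-1)}\,y_j.$$

Summing the second bound over all jobs and taking expectations gives the second claim.

For the first claim, let $I$ index the $\min(\ell,n)$ largest values $s_j$. This set is determined by the conditioning, and $\mathrm{Top}_\ell(M_1,\dots,M_n)\ge\sum_{j\in I}M_j$. Sum the first bound over $I$ and take expectations. ∎

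### A.4 Proof of Lemma 5.4

Fix $i\in A$, and let $L_i=|J_i\setminus S_i|$. Relabel the jobs so that $s_1\ge\dots\ge s_n$, breaking ties by the original index. For $0\le r\le n$, let $Y_r=|\{j\le r:w_j=i\}|$.

**Claim.** $L_i\le\max_{0\le r\le n}(Y_r-2r/k)$.

*Proof of the claim.* If $L_i=0$, take $r=0$. Otherwise, let $j^*$ be a job of smallest price in $J_i\setminus S_i$. By maximality, $S_i\cup\{j^*\}$ is not eligible. So there is a $\tau$ with $0\le\tau<p_{ij^*}$ and
$$\big|\{j\in S_i:p_{ij}>\tau\}\big|=c_i(\tau).$$
Every job in $J_i\setminus S_i$ has price above $\tau$. Therefore
$$\big|\{j\in J_i:p_{ij}>\tau\}\big|=c_i(\tau)+L_i.$$
Let $r=|\{j:s_j>\tau\}|$. By (2), the left side equals $Y_r$, and $c_i(\tau)\ge2r/k$. This proves the claim. □

Now condition, for every job, on the multiset of its $k$ times in $A$. This fixes the values $s_j$ and the relabeling. The times of a job are i.i.d. and ties are broken uniformly, so each $w_j$ is conditionally uniform on $A$. The $w_j$ are conditionally independent because different jobs are independent.

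Thus $Y_r$ is a sum of $r$ independent Bernoulli variables with mean $1/k$. Since
$$\Big(1+\frac{e-1}{k}\Big)e^{-2/k}\le e^{(e-3)/k}\le1,$$
the process $Z_r=\exp(Y_r-2r/k)$ is a nonnegative supermartingale with $Z_0=1$. Ville's maximal inequality for such a process states that $\Pr[\max_rZ_r\ge a]\le1/a$ for all $a>0$.

Together with the claim, this gives $\Pr[L_i\ge x]\le e^{-x}$ for every integer $x\ge1$. Hence
$$\mathbb E[L_i]\le\sum_{x\ge1}e^{-x}=\frac1{e-1}.$$
The sets $J_i$ partition the jobs, so $|R|=\sum_{i\in A}L_i$, and the lemma follows. ∎

### A.5 Proof of Lemma 5.6

The conditioning fixes $R$ and $\kappa$, and it does not change the distribution of the times in $C$. Assume $R\ne\emptyset$, since otherwise all loads in $C$ are zero.

For $B\subseteq R$, let $\Phi(B)$ be the minimum total time of an assignment of $B$ to $C$ with at most $\kappa$ jobs per machine. Let $X_j$ be the time of job $j\in R$ on the machine to which the mechanism assigns it.

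**One job.** Fix $j\in R$. Choose an optimal assignment of $R\setminus\{j\}$ by a rule that looks only at those jobs. At most $(|R|-1)/\kappa<d$ machines hold $\kappa$ jobs in it. So at least $m$ machines have room for another job. Let $U_j$ consist of the first $m$ of them by index.

Deleting $j$ from the mechanism's assignment leaves a feasible assignment of $R\setminus\{j\}$. Conversely, $j$ can be added to the chosen assignment on any machine of $U_j$. Therefore
$$X_j+\Phi(R\setminus\{j\})\le\Phi(R)\le\Phi(R\setminus\{j\})+\min_{i\in U_j}t_{ij}.$$
The set $U_j$ is independent of the times of job $j$ in $C$. Hence $\min_{i\in U_j}t_{ij}$ is distributed as $M_j$, and for all $\tau\ge0$,
$$\Pr[X_j>\tau]\le a_j(\tau):=\Pr[M_j>\tau].\tag{3}$$

**All jobs.** Fix $\tau$, and put $\mu=\sum_{j\in[n]}a_j(\tau)$. By (3), however the $X_j$ are correlated,
$$\mathbb E\min\big(\ell,|\{j\in R:X_j>\tau\}|\big)\le\min(\ell,\mu).$$

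For the independent variables $M_j$, place each job in one of $\ell$ bins independently and uniformly. The number of bins containing a job with $M_j>\tau$ is at most $\min(\ell,|\{j:M_j>\tau\}|)$. Taking expectations,
$$\begin{aligned}
\mathbb E\min\big(\ell,|\{j:M_j>\tau\}|\big)&\ge\ell\Big(1-\prod_j\big(1-a_j(\tau)/\ell\big)\Big)\\
&\ge\ell\big(1-e^{-\mu/\ell}\big)\ge(1-1/e)\min(\ell,\mu).
\end{aligned}$$

For every nonnegative vector $x$, we have $\mathrm{Top}_\ell(x)=\int_0^\infty\min(\ell,|\{j:x_j>\tau\}|)\,d\tau$. Integrating the two bounds over $\tau$ gives
$$\mathbb E\big[\mathrm{Top}_\ell((X_j)_{j\in R})\big]\le\frac e{e-1}W_m^\ell.$$

Finally, each load in $C$ is at most $\kappa$ times the longest job on that machine, and different machines hold different jobs. So the sum of the $\ell$ largest loads is at most $\kappa\,\mathrm{Top}_\ell((X_j)_{j\in R})$. ∎

### A.6 Proof of Theorem 5.1

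We bound $\mathrm{Top}_\ell(\Lambda)$ for every $\ell$, where $\Lambda$ is the mechanism's load vector. This quantity is at most the sum of the corresponding quantities for $A$ and for $C$.

The sets $S_i$ are disjoint. By Lemma 5.2, the $\ell$ largest loads in $A$ sum to at most
$$\mathrm{Top}_\ell(s_1,\dots,s_n)+\min(\ell,k)\cdot\frac2k\sum_jy_j.$$
By Lemma 5.3, the expectation of this expression is at most
$$\frac kdW_m^\ell+\min(\ell,k)\,\frac{2m(k-1)}{d(d-1)}V_m.$$

By Lemma 5.4, $\mathbb E[\kappa]\le1+\frac{k}{(e-1)d}$. By Lemma 5.6, the expected contribution of $C$ is therefore at most
$$\Big(\frac e{e-1}+\frac{e}{(e-1)^2}\cdot\frac kd\Big)W_m^\ell\le\Big(2+\frac kd\Big)W_m^\ell.$$

Adding the two bounds gives
$$\mathbb E[\mathrm{Top}_\ell(\Lambda)]\le\Big(\frac{2k}d+2\Big)W_m^\ell+\min(\ell,k)\,\frac{2m(k-1)}{d(d-1)}V_m.\tag{4}$$
The case $\ell=1$ is the first inequality of the theorem.

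For the second inequality, $d\ge2$ implies $(k-1)/(d-1)\le2k/d$. Also $2k/d+2\le4k/d$. So the two coefficients sum to at most
$$\frac{4k}{d}+\frac{4mk}{d^2}=\frac{4k^2}{d^2}=4\Big(1+\frac md\Big)^2.$$
Now apply (1). ∎

### A.7 Proof of Theorem 6.1

If $N\le100$, use VCG, which sells each job in a separate second-price procurement auction. Its makespan is at most $\sum_j\min_it_{ij}$, which is at most $N$ times the optimal makespan.

If $N\ge101$, use the delegation mechanism with
$$k=\lfloor N/2\rfloor,\qquad m=\lceil N/4\rceil,\qquad d=k-m\ge\frac{N-5}4.$$

Let $T\sim F_j$. Applying the doubling property twice and using $4m\ge N$, we get
$$\Pr[T>K^2t]^m\le\Pr[T>t]^{4m}\le\Pr[T>t]^N.$$
Thus the minimum of $m$ draws is stochastically dominated by $K^2$ times the minimum of $N$ draws. The jobs are independent, so
$$W_m\le K^2W_N,\qquad mV_m\le K^2NV_N.$$

By the first inequality of Theorem 5.1, and by (1) for $N$ machines,
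$$\mathbb E[\mathrm{makespan}]\le K^2\Big(\frac{2k}d+2+2\cdot\frac Nd\cdot\frac{k-1}{d-1}\Big)\mathrm{OPT}_N.$$
For $N\ge101$, we have
$$\frac kd\le\frac{2N}{N-5}<2.11,\qquad\frac Nd\le\frac{4N}{N-5}<4.22,\qquad\frac{k-1}{d-1}\le\frac{2(N-2)}{N-9}<2.16.$$
The expression in parentheses is therefore less than $25$. The remaining properties follow from Theorem 4.5. ∎

### A.8 Proof of Theorem 6.2

For $b\in\{0,1\}^n$, let $F_j$ be uniform on $[b_j,b_j+1/n]$. These distributions have MHR. Write $t_{ij}=b_j+\eta_{ij}$, where the $\eta_{ij}$ are i.i.d. uniform on $[0,1/n]$. Draw the $b_j$ independently of each other and of $\eta$, with $\Pr[b_j=1]=1/h$.

The vector $b$ adds the same amount $\sum_jb_j$ to the total time of every schedule. The minimizer over the mechanism's range is almost surely unique, because the $\eta_{ij}$ are independent and atomless. Hence the chosen schedule is independent of $b$.

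Condition on this schedule. Cut the jobs of each machine into blocks of $h$ jobs, discarding fewer than $h$ jobs per machine. This gives at least $(n-Nh)/h=N$ disjoint blocks. Independently, each block consists entirely of jobs with $b_j=1$ with probability $h^{-h}\ge1/N$. Some block does so with probability at least $1-1/e$. Averaged over $b$, the expected makespan is thus at least $(1-1/e)h$.

On $m$ machines, spread the jobs with $b_j=1$ evenly and place the others arbitrarily. The noise adds at most $1$ to any load, so the makespan is at most $\lceil\sum_jb_j/m\rceil+1$. Since $\mathbb E\sum_jb_j=2N$, the average of $\mathrm{OPT}_m$ over $b$ is at most $2N/m+2$.

Comparing the two averages shows that some fixed $b$ satisfies the claimed inequality. ∎

### A.9 Proof of Theorem 7.1

Let $\Lambda^*$ be the load vector of an $f$-optimal schedule on $m$ machines. Put $H_\ell=\mathbb E[\mathrm{Top}_\ell(\Lambda^*)]$.

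The $\ell$ jobs with the largest minimum times occupy at most $\ell$ machines, so $W_m^\ell\le H_\ell$. The $\ell$ largest loads carry at least a fraction $\min(\ell,m)/m$ of the total work, so $\min(\ell,m)V_m\le H_\ell$.

Now use (4), together with $\min(\ell,k)\le(k/m)\min(\ell,m)$ and $(k-1)/(d-1)\le2k/d$. This gives
$$\mathbb E[\mathrm{Top}_\ell(\Lambda)]\le\Big(\frac{2k}d+2+\frac{4k^2}{d^2}\Big)H_\ell\le\frac{8k^2}{d^2}H_\ell.$$
Multiply by $\alpha_\ell$ and sum over $\ell$. Since $\sum_\ell\alpha_\ell H_\ell=\mathrm{OPT}_m^f$, the theorem follows. ∎
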